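\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[hidelinks]{hyperref}

\newcommand{\DS}{\operatorname{DS}}
\newcommand{\EDS}{\operatorname{EDS}}
\newcommand{\DSQ}{\operatorname{DS}_{\mathbb{Q}}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\RP}{\mathbb{RP}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Knot surgeries with large equivariant surgery number]
{Knot Surgeries with Arbitrarily Large Equivariant Dehn Surgery Number}
\author{Claude}
\date{Autonomous unpublished manuscript}


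\begin{document}

\begin{abstract}
Let $\DS(Y)$ be the integral Dehn surgery number of a closed oriented $3$-manifold $Y$, and let $\EDS(Y,\phi)$ be its equivariant analogue for a periodic diffeomorphism $\phi$. Guo and Yan found involutions of connected sums of lens spaces with $\DS=k$ and $\EDS=2k$. We prove that for all $n\geq2$ and $k\geq1$ there is a hyperbolic integral homology sphere $Y$ with a diffeomorphism $\phi$ of order $n$ such that
\[
   \DS(Y)=1,
   \qquad
   \EDS(Y,\phi)\geq k.
\]
Thus, for every order, no function of $\DS$ bounds $\EDS$. We also show that $\EDS$ is unbounded among homology spheres with any prescribed positive value of $\DS$.
\end{abstract}

\maketitle

\section{Introduction}

Lickorish and Wallace showed that integral surgery on links in $S^3$ produces all closed connected oriented $3$-manifolds~\cite{Lickorish,Wallace}. The surgery number $\DS(Y)$ counts the components of a smallest link that produces $Y$. Lower bounds beyond homology are hard to obtain. Auckly gave a hyperbolic homology sphere with $\DS\geq2$~\cite{Auckly}. Only recently did Daemi, Liu, and Miller Eismeier prove that $\DS$ is unbounded on homology spheres~\cite{DLM}, using Fr{\o}yshov's instanton invariant $q_3$~\cite{Froyshov}.

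Sakuma proved that an orientation-preserving periodic diffeomorphism $\phi$ of $Y$ is always induced by a rotation of $S^3$ preserving a surgery link for $Y$~\cite{Sakuma}. Counting the components of a smallest such link gives the equivariant surgery number $\EDS(Y,\phi)$, which is at least $\DS(Y)$. Problem~1.15 of the K3 list~\cite{K3} asks whether $\EDS-\DS$ is unbounded, and whether it can be positive for an involution. Guo and Yan answered both questions with involutions of $\#^kL(15,4)$ for which $\DS=k$ and $\EDS=2k$~\cite{GY}. They also found involutions of lens spaces with $\DS=1$ and $\EDS\geq2$.

The lower bound in~\cite{GY} comes from the action on $H_1(Y)$. It never exceeds $2\DS(Y)$, it vanishes for homology spheres, and the examples in which it gives a large gap are reducible. This leaves two questions:
\begin{enumerate}
\item[(1)] Is $\EDS(Y,\phi)$ bounded by some function of $\DS(Y)$ and the order of $\phi$?
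\item[(2)] Is the gap bounded when $Y$ is irreducible, or hyperbolic, or a homology sphere?
\end{enumerate}
The answer to both is no, for symmetries of every order.

\begin{theorem}\label{thm:main}
For all integers $n\geq2$ and $k\geq1$, there is a hyperbolic integral homology sphere $Y$ with an orientation-preserving diffeomorphism $\phi$ of order $n$ such that
\[
   \DS(Y)=1,
   \qquad
   \EDS(Y,\phi)\geq k.
\]
In particular, both $\EDS-\DS$ and $\EDS/\DS$ are unbounded for involutions of hyperbolic homology spheres.
\end{theorem}

If hyperbolicity is not required, the ordinary surgery number can be prescribed.

\begin{theorem}\label{thm:prescribed}
For all integers $n\geq2$ and $d,k\geq1$, there is an integral homology sphere $Z$ with an orientation-preserving diffeomorphism $\sigma$ of order $n$ such that
\[
   \DS(Z)=d,
   \qquad
   \EDS(Z,\sigma)\geq k.
\]
\end{theorem}

Unlike Guo and Yan, we do not determine the exact value of $\EDS$ in our examples. Our lower bound is the surgery number of the quotient $Y/\phi$, which we estimate with the results of the preprint~\cite{DLM}. The main task is therefore to find a knot surgery whose cyclic quotient has large $q_3$. We construct a periodic link that cancels completely, a pair at a time, once a single component is removed. The cancellation breaks the symmetry and does not descend to the quotient.

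Symmetries of a knot surgery that are not induced by the knot were studied earlier by Auckly~\cite{AucklyCovers}. Lifting claspers to cyclic branched covers is a known technique; see~\cite{GK}. Estimating $q_3$ by a negative definite cobordism from a sum of Poincar\'e spheres follows~\cite{DLM}. Our passage to hyperbolic manifolds is modeled on the homology cobordisms of Myers~\cite{Myers83}, their equivariant version in~\cite{AKMR}, and Kawauchi's almost identical imitations~\cite{Kawauchi}. The additional requirement here is to preserve a surgery to $S^3$ along a knot that is not invariant.

Section~2 collects the definitions and the quoted results. The periodic link is built in Section~3, and its quotient is studied in Section~4. Section~5 combines the two and proves Theorem~\ref{thm:prescribed}. Section~6 makes the examples hyperbolic and proves Theorem~\ref{thm:main}.

\section{Preliminaries}

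We work with smooth oriented manifolds. Homology spheres and homology cobordisms are integral unless we say otherwise. We write $S^3_L$ for the surgery on a framed link $L$, $S^3_r(K)$ for the $r$-surgery on a knot $K$, and $rK$ for the connected sum of $r$ copies of $K$. The quotient of $Y$ by the group generated by $\phi$ is denoted by $Y/\phi$.

\begin{definition}
The number $\DS(Y)$ is the least number of components of an integrally framed link $L$ with $S^3_L\cong Y$. Allowing rational coefficients gives a number $\DSQ(Y)\leq\DS(Y)$.
\end{definition}

\begin{definition}[\cite{Sakuma}; see also~\cite{GY}]
Let $\rho$ be the rotation of $S^3$ through $2\pi/n$ about an unknotted axis. An integrally framed link $L$ is \emph{periodic} if $\rho$ preserves $L$ and its coefficients, and each component either misses the axis or is the axis. Then $\rho$ extends over the surgery solid tori to a periodic map $\rho_L$ of $S^3_L$. For an orientation-preserving diffeomorphism $\phi$ of $Y$ of order $n$, the number $\EDS(Y,\phi)$ is the least number of components of a periodic link $L$ such that $(S^3_L,\rho_L)$ is conjugate to $(Y,\phi)$ by an orientation-preserving diffeomorphism.
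\end{definition}

We use the following case of the slam-dunk move~\cite[Section~5.3]{GS}.

\begin{lemma}\label{lem:cancel}
Suppose that a $0$-framed component $u$ of an integrally framed link bounds a disk whose interior meets the link transversely in a single point, lying on a component $v$. Then deleting $u$ and $v$ does not change the surgered manifold.
\end{lemma}

Throughout, $T$ is the left-handed trefoil and $P=S^3_{-1}(T)$ is the Poincar\'e sphere. The next statement is taken from Theorem~2 and Corollaries~1 and~3 of~\cite{DLM}.

\begin{theorem}[Daemi--Liu--Miller Eismeier]\label{thm:DLM}
The integer-valued invariant $q_3$ of homology spheres has the following properties.
\begin{enumerate}
\item If $W$ is a cobordism from $M$ to $M'$ and $H_1(W;\Z)$ has no $2$-torsion, then
\[
   -b^+(W)\leq q_3(M')-q_3(M)\leq b^-(W).
\]
In particular, $q_3$ is invariant under homology cobordism.
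\item $q_3(\#^kP)=k$ for every $k\geq0$.
\item $|q_3(M)|\leq\DSQ(M)$.
\end{enumerate}
Moreover, $\DSQ\bigl(\#^j\Sigma(p,q,pq-1)\bigr)=j$ for coprime $p,q\geq2$.
\end{theorem}

We next recall some facts about claspers from~\cite{Habiro}. By a \emph{tree of degree $m$} we mean a simple strict tree clasper of degree $m$ for a link. It is an embedded disk, made of edges, nodes, and $m+1$ disk-leaves, each leaf meeting the link transversely in one point. Surgery on a tree changes the link, together with any framing, inside a small ball neighborhood of the tree. Surgery on a tree of degree $1$ is a crossing change. Surgery on a tree of degree at least $2$ preserves linking numbers and framing coefficients. Surgeries on trees of degree $m$ generate the \emph{$C_m$-equivalence} relation.

\begin{theorem}[Habiro {\cite[Sections~3, 5, and~6]{Habiro}}]\label{thm:Habiro}
\leavevmode
\begin{enumerate}
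\item If a sublink misses one of the leaves of a tree, then surgery on the tree changes that framed sublink only by an isotopy supported near the tree.
\item A knot that is $C_m$-equivalent to the unknot is obtained from the unknot by surgery on finitely many disjoint trees of degree $m$.
\item The $C_m$-equivalence classes of oriented knots form an abelian group under connected sum. The projection to this group is an additive Vassiliev invariant of order at most $m-1$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Ng {\cite{Ng,NgAdd}}]\label{thm:Ng}
Let $K$ be a knot with Arf invariant zero, and let $m\geq1$. There is a ribbon knot $R$ such that every additive $\Q$-valued Vassiliev invariant of order at most $m$ vanishes on $K\#R$.
\end{theorem}

The remaining results are needed only in Section~6. Following Myers, a compact connected orientable $3$-manifold other than a ball is \emph{excellent} if it is irreducible and boundary-irreducible, contains a two-sided properly embedded incompressible surface, and all its properly embedded incompressible annuli and tori are boundary-parallel. We use two consequences of Thurston's hyperbolization theorem~\cite{Thurston}. First, a manifold whose boundary is nonempty and consists of surfaces of genus at least $2$ is excellent if and only if it is hyperbolic with totally geodesic boundary. Second, an excellent homology sphere is hyperbolic; it is not Seifert fibered, since a Haken Seifert fibered homology sphere contains an incompressible torus.

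\begin{theorem}[Myers {\cite[Theorem~1.1 and Lemma~2.1]{Myers93}}]\label{thm:Myers}
\leavevmode
\begin{enumerate}
\item In a compact connected orientable $3$-manifold with no sphere boundary components, every nonempty compact proper $1$-manifold is homotopic rel boundary to one with excellent exterior.
\item Let $M$ be obtained from excellent manifolds $M_1$ and $M_2$ by identifying nonempty compact surfaces $F_i\subset\partial M_i$. If every component of $F_i$ has negative Euler characteristic and every curve of $\partial F_i$ is essential in $\partial M_i$, then $M$ is excellent.
\end{enumerate}
\end{theorem}

A \emph{$\theta_m$-curve} is an embedded graph with two vertices joined by $m$ edges. It is \emph{trivial} if it is isotopic into a $2$-sphere in $S^3$.

\begin{theorem}[Suzuki, Paoluzzi--Zimmermann, Ushijima]\label{thm:Suzuki}
For every $m\geq3$, there is a $\theta_m$-curve $\Theta_m\subset S^3$ with the following properties.
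\begin{enumerate}
\item A rotation of order $m$, whose axis meets $\Theta_m$ exactly in its vertices, preserves $\Theta_m$ and permutes the edges cyclically.
\item Deleting any edge leaves a trivial $\theta_{m-1}$-curve.
\item The exterior of $\Theta_m$ is hyperbolic with totally geodesic boundary.
\end{enumerate}
\end{theorem}

These are Suzuki's Brunnian graphs~\cite{Suzuki}, and (1) is the symmetry of their standard diagram. Ushijima~\cite{Ushijima} identified the exterior with the hyperbolic manifold $M_{m,1}$ of~\cite{PZ}, which gives (3).

\section{The periodic chain}

Fix $n\geq2$ and $k\geq1$. Let $\bar L^\circ$ be the standard linear chain of $2k+2$ round circles
\[
   \bar b_0,\ \bar x_0,\ \bar b_1,\ \bar x_1,\ \dots,\ \bar b_k,\ \bar x_k.
\]
Each circle bounds a flat disk whose interior meets the chain in one point of each neighboring circle. Given a knot $K$, tie a local copy of $K$ into every $\bar b_i$, and assign the framings
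\[
   0\ \text{ to }\bar b_0,\dots,\bar b_k,
   \qquad
   2\ \text{ to }\bar x_0,\dots,\bar x_{k-1},
   \qquad
   1\ \text{ to }\bar x_k.
\]
Call this framed link $\bar L(K)$, and let $Q(K)$ be the result of surgery on it. We shall realize $Q(K)$ as the quotient of a knot surgery, in the following precise sense.

\begin{definition}
A triple $(Y,\phi,J)$ is \emph{admissible} if:
\begin{enumerate}
\item $\phi$ is an orientation-preserving diffeomorphism of $Y$ of order $n$, its fixed set is a circle, and $\langle\phi\rangle$ acts freely off this circle;
\item $Y$ and $Y/\phi$ are homology spheres;
\item $J\subset Y$ is a framed knot whose $n$ translates are pairwise disjoint, and surgery on $J$ gives $S^3$.
\end{enumerate}
\end{definition}

By (3), $Y$ is integral surgery on the dual knot in $S^3$. Hence $\DS(Y)\leq1$.

\begin{proposition}\label{prop:chain}
If $K$ is $C_n$-equivalent to the unknot, then there is an admissible triple $(Y,\phi,J)$ with
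\[
   Y/\phi\cong Q(K),
   \qquad
   \EDS(Y,\phi)\leq2n(k+1).
\]
\end{proposition}

\begin{proof}
\emph{Step 1: the trees.}
Give $\bar L^\circ$ the framing $1$ on $\bar x_k$ and $0$ on the other circles. On each circle choose a small ball that meets the circle in an unknotted arc and misses the disks of all the other circles. We take these balls pairwise disjoint.

In the ball on $\bar b_i$, use Theorem~\ref{thm:Habiro}(2) to place disjoint trees of degree $n$ whose surgery ties $K$ into the arc. Since $n\geq2$, the framing stays $0$. We say that these trees have \emph{type $b_i$}. In the ball on $\bar x_i$, for $i<k$, draw a negative kink in the arc and place a tree of degree $1$ that changes its crossing. Surgery on this tree preserves the link type and raises the framing by $2$. We say that it has \emph{type $x_i$}. Surgery on all the trees turns $\bar L^\circ$ into $\bar L(K)$.

\smallskip
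\emph{Step 2: the axis.}
Let $D$ be the union of the spanning disks. It is contractible. Let $\bar A$ be an oriented unknot disjoint from $D$ and from the trees. Two leaves of one tree determine a loop that runs through the tree from the first leaf to the second and returns inside $D$. The linking number of this loop with $\bar A$ does not depend on the return path. We may therefore label the leaves of each tree by elements of $\Z/n$, uniquely up to a common constant, so that these linking numbers are the differences of the labels modulo $n$.

Push a finger of $\bar A$ across the edge that ends at a given leaf, avoiding $D$ and the remaining parts of the trees. This keeps $\bar A$ unknotted. It changes the label of that leaf by $\pm1$ relative to the other leaves of its tree, and it has no other effect on the labels. After finitely many such moves we may assume that
\begin{itemize}
\item all $n$ labels occur among the $n+1$ leaves of each tree of type $b_i$;
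\item the two leaves of each tree of type $x_i$ have different labels.
\end{itemize}

\smallskip
\emph{Step 3: the lift.}
The $n$-fold cyclic cover of $S^3$ branched over $\bar A$ is $S^3$, and its deck group is generated by the rotation $\rho$. The complex $D$ lifts to $n$ disjoint copies, indexed by $j\in\Z/n$. Denote the lifted circles by $b_i^j$ and $x_i^j$. They have framing $0$, except that each $x_k^j$ has framing $1$. Every tree lifts to $n$ disjoint trees, which we assign the same type. By Step~2:
\begin{enumerate}
\item[(a)] each lifted tree of type $b_i$ has a leaf on $b_i^j$ for every $j$;
\item[(b)] each lifted tree of type $x_i$ has its leaves on two different circles $x_i^j$.
\end{enumerate}
By the choice of the balls in Step~1, we also have:
\begin{enumerate}
\item[(c)] the lifted disk of $b_i^j$ misses all trees not of type $b_i$, and the lifted disk of $x_i^j$ misses all trees not of type $x_i$.
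\end{enumerate}

Let $L$ be the framed link obtained by surgery on all the lifted trees, and keep the names of the components. Then $L$ is the preimage of the framed link $\bar L(K)$. It is periodic, it misses the axis, and $\rho$ permutes its $2n(k+1)$ components freely. Set
\[
   Y=S^3_L,
   \qquad
   \phi=\rho_L.
\]
Condition (1) of admissibility holds, $Y/\phi\cong Q(K)$, and $\EDS(Y,\phi)\leq2n(k+1)$.

The trees of type $b_i$ do not affect the linking matrix, and those of type $x_i$ affect only the entries between $x$-components. Listing the $b$-components first, the linking matrix of $L$ is
\[
   \begin{pmatrix}0&B\\ B^{\mathsf T}&*\end{pmatrix}.
\]
Since $b_i^j$ links only $x_i^j$ and $x_{i-1}^j$, each once, $B$ is triangular with diagonal entries $\pm1$. Thus $Y$ is a homology sphere. The linking matrix of $\bar L(K)$ has the same form, so $Q(K)$ is a homology sphere as well.

\smallskip
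\emph{Step 4: the cancellation.}
For $0\leq i\leq k$, let $L_i\subset L$ be the sublink consisting of
\[
   b_i^j\ \ (j\neq0),
   \qquad
   x_i^j\ \ (\text{all }j),
   \qquad
   b_s^j,\ x_s^j\ \ (s>i,\ \text{all }j).
\]
We claim that surgery on $L_i$ gives $S^3$.

The component $b_i^0$ does not belong to $L_i$. By (a) and Theorem~\ref{thm:Habiro}(1), we may discard all trees of type $b_i$ without changing $L_i$. The components $x_{i-1}^j$ are also absent. Hence, by (c), each $b_i^j$ with $j\neq0$ is now a $0$-framed circle whose disk meets the rest of the link in one point of $x_i^j$. Lemma~\ref{lem:cancel} removes the pairs $b_i^j,x_i^j$ for all $j\neq0$.

Of the components $x_i^j$, only $x_i^0$ remains. By (b), we may now discard all trees of type $x_i$. If $i<k$, then (c) shows that $x_i^0$ is a $0$-framed circle whose disk meets the rest of the link in one point of $b_{i+1}^0$. Removing this pair leaves $L_{i+1}$, so $S^3_{L_i}\cong S^3_{L_{i+1}}$. If $i=k$, all that remains is the $1$-framed unknot $x_k^0$, so $S^3_{L_k}\cong S^3$. The claim follows.

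Finally, let $J\subset Y$ be the core of the solid torus glued in along $b_0^0$, framed by the meridian of $b_0^0$. Its translates are disjoint. Since $L_0=L\setminus b_0^0$, surgery on $J$ gives $S^3_{L_0}\cong S^3$.
\end{proof}

\section{An instanton lower bound}

A periodic surgery description of $Y$ projects to a rational surgery description of the quotient.

\begin{proposition}\label{prop:quotient}
For every orientation-preserving periodic diffeomorphism $\phi$ of a closed connected oriented $3$-manifold $Y$,
\[
   \EDS(Y,\phi)\geq\DSQ(Y/\phi).
\]
If $Y/\phi$ is a homology sphere, then $\EDS(Y,\phi)\geq|q_3(Y/\phi)|$.
\end{proposition}

\begin{proof}
Let $L$ be a periodic link inducing $(Y,\phi)$, let $X$ be its invariant exterior, and let $m$ be the number of orbits of components. The stabilizer of a component acts on its tubular neighborhood $D^2\times S^1$ by maps of the form
\[
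   (z,w)\longmapsto(\alpha z,\beta w),
   \qquad
   |\alpha|=|\beta|=1.
\]
It therefore acts on the boundary torus by translations, and its extension over the surgery solid torus has the same form. The quotient of $D^2\times S^1$ by a finite group of such maps is a solid torus. Hence $S^3/\rho\cong S^3$ and $Y/\phi$ are both obtained from $X/\rho$ by attaching $m$ solid tori. Thus $\DSQ(Y/\phi)\leq m$. The last assertion follows from Theorem~\ref{thm:DLM}(3).
\end{proof}

\begin{remark}
The proof bounds the number of orbits, and it allows rational coefficients. When $n=2$, it also allows strongly invertible components. For such a component, the quotients of the old and the new solid torus are both balls, so the quotient manifold does not change. The lower bounds in Theorems~\ref{thm:main} and~\ref{thm:prescribed} therefore hold for these more general descriptions too.
\end{remark}

To estimate $q_3(Q(K))$, we use definite cobordisms. For rational homology spheres $M$ and $M'$, write $M\preceq M'$ if there is a cobordism from $M$ to $M'$ that is built from $2$-handles and has $b^+=0$. This relation is transitive and compatible with connected sums. If a framed link $L$ has negative definite linking matrix, then
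\begin{equation}\label{eq:sublink}
   S^3_{L'}\preceq S^3_L
   \qquad\text{for every sublink }L'\subset L.
\end{equation}
If $M\preceq M'$ and both are integral homology spheres, then the cobordism has $H_1=0$, and Theorem~\ref{thm:DLM}(1) gives $q_3(M)\leq q_3(M')$.

Let $K_0$ be the $(2,-1)$-cable of $T$, that is, the curve of class $2\lambda-\mu$ on the boundary of a tubular neighborhood of $T$.

\begin{lemma}\label{lem:cable}
For every $r\geq1$, we have $P\preceq S^3_{-2}(rK_0)$.
\end{lemma}

\begin{proof}
Give $T$ the framing $-1$, and add a meridian with framing $-2$ and a split unknot with framing $-2$. The linking matrix is negative definite, and a slam-dunk identifies the surgery with $S^3_{-1/2}(T)\#\RP^3$. By Gordon's formula for surgery along the cabling slope~\cite[Section~7]{Gordon}, this manifold is $S^3_{-2}(K_0)$. So \eqref{eq:sublink} gives $P\preceq S^3_{-2}(K_0)$.

The knot $T$ is obtained from an unknot by blowing down a $(-1)$-framed crossing circle with linking number zero. This blow-down preserves the Seifert framing. It therefore turns the $(2,-1)$-cable of the unknot, which is itself an unknot, into $K_0$. Consequently $S^3_{-2}(rK_0)$ is surgery on a link consisting of $K_0$ and $r-1$ such circles, with diagonal linking matrix $(-2,-1,\dots,-1)$. Now \eqref{eq:sublink} gives $S^3_{-2}(K_0)\preceq S^3_{-2}(rK_0)$.
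\end{proof}

\begin{proposition}\label{prop:q3}
If $K$ is concordant to $rK_0$ for some $r\geq1$, then
\[
   q_3(Q(K))\geq k.
\]
\end{proposition}

\begin{proof}
The framed links $\bar L(K)$ and $\bar L(rK_0)$ are concordant, so their surgeries are homology cobordant. We may therefore assume that $K=rK_0$.

For each $i<k$, blow up the clasp between $\bar b_i$ and $\bar x_i$ with a $(-1)$-framed unknot. This lowers the framing of $\bar b_i$ by $1$ and gives $\bar x_i$ the framing $+1$. Then blow down $\bar x_i$. The new unknot acquires framing $-2$ and clasps $\bar b_{i+1}$, whose framing drops by $1$. Finally, blow down $\bar x_k$, which lowers the framing of $\bar b_k$ by $1$. We obtain a description of $Q(K)$ by a linear chain of $2k+1$ components with framings
\[
   -1,\ -2,\ -2,\ \dots,\ -2,
\]
in which $\bar b_0,\dots,\bar b_k$ alternate with unknots.

All leading principal minors of the negative of its linking matrix equal $1$, so the linking matrix is negative definite. The sublink $\bar b_1\cup\dots\cup\bar b_k$ is a split union of $k$ copies of $K$, each with framing $-2$. Lemma~\ref{lem:cable} and \eqref{eq:sublink} give
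\[
   \#^kP\ \preceq\ \#^kS^3_{-2}(K)\ \preceq\ Q(K).
\]
Hence $q_3(Q(K))\geq q_3(\#^kP)=k$.
\end{proof}

\section{Large gaps with prescribed surgery number}

Proposition~\ref{prop:chain} places a condition on the $C_n$-equivalence class of $K$, and Proposition~\ref{prop:q3} places one on its concordance class. Ng's theorem lets us satisfy both.

\begin{lemma}\label{lem:knot}
For every $n\geq2$, there is a knot $K$ that is $C_n$-equivalent to the unknot and concordant to $rK_0$ for some $r\geq1$.
\end{lemma}

\begin{proof}
The Alexander polynomial of $K_0$ is $\Delta_T(t^2)$. Thus $K_0$ has determinant $1$, and so its Arf invariant is zero. Apply Theorem~\ref{thm:Ng} to $K_0$ with $m=n$, obtaining a ribbon knot $R$. By Theorem~\ref{thm:Habiro}(3), every homomorphism from the group of $C_n$-equivalence classes to $\Q$ vanishes on $K_0\#R$. The class of $K_0\#R$ therefore has finite order $r$. Take $K=r(K_0\#R)$.
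\end{proof}

\begin{proposition}\label{prop:gap}
For all $n\geq2$ and $k\geq1$, there is an admissible triple $(Y,\phi,J)$ with
\[
   \DS(Y)=1,
   \qquad
   k\leq q_3(Y/\phi)\leq\EDS(Y,\phi)\leq2n(k+1).
\]
\end{proposition}

\begin{proof}
Apply Proposition~\ref{prop:chain} to the knot in Lemma~\ref{lem:knot}. The inequalities follow from Propositions~\ref{prop:chain}, \ref{prop:quotient}, and~\ref{prop:q3}. Admissibility gives $\DS(Y)\leq1$. If $Y$ were $S^3$, the solution of the Smith conjecture~\cite{MB} would give $Y/\phi\cong S^3$, contradicting $q_3(Y/\phi)\geq1$. Hence $\DS(Y)=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:prescribed}]
Let $(Y,\phi,J)$ be as in Proposition~\ref{prop:gap}, and let
\[
   \Sigma=\Sigma(n,n+1,n^2+n-1).
\]
This Brieskorn sphere is $(-1)$-surgery on the left-handed $(n,n+1)$-torus knot. It is also the $n$-fold cyclic cover of $S^3$ branched over the $(n+1,n^2+n-1)$-torus knot~\cite{Milnor}. Choose a deck transformation with the same rotation angle as $\phi$. For $j\geq0$, form the equivariant connected sum
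\[
   Z_j=Y\#(\#^j\Sigma)
\]
at points of the fixed circles, and let $\sigma_j$ be the resulting map of order $n$. Then $Z_j/\sigma_j\cong Y/\phi$, so Proposition~\ref{prop:quotient} gives $\EDS(Z_j,\sigma_j)\geq k$ for every $j$.

We have $\DS(Z_0)=1$ and $\DS(Z_{j+1})\leq\DS(Z_j)+1$. Surgery on $J$ turns $Z_j$ into $\#^j\Sigma$, so the last assertion of Theorem~\ref{thm:DLM} gives $\DS(Z_j)\geq j-1$. Thus there is a least $j$ with $\DS(Z_j)\geq d$, and for this $j$ we have $\DS(Z_j)=d$.
\end{proof}

\section{A hyperbolic family}

Let $(Y,\phi,J)$ be an admissible triple. Write
\[
   G=\langle\phi\rangle,
   \qquad
   A=\Fix(\phi),
   \qquad
   Q=Y/\phi,
\]
and use bars for images in $Q$. Since $Q$ is a homology sphere, a loop in $Q\setminus\bar A$ lifts to a loop exactly when its linking number with $\bar A$ is divisible by $n$. Choose a tubular neighborhood $V$ of $J$ whose translates are disjoint, and let $\ell\subset\partial V$ be the framing curve.

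We shall replace an invariant handlebody containing $V$ by a hyperbolic piece, in such a way that one surgery undoes the replacement. The first lemma provides the handlebody.

\begin{lemma}\label{lem:handlebody}
There is a $G$-invariant submanifold $U\subset Y$ with the following properties.
\begin{enumerate}
\item $W=Y\setminus\Int U$ is excellent.
\item $U\cong F\times[0,2]$, where $F$ is a sphere with $4n$ holes. The group $G$ acts on $F$ by rotations, permutes the holes freely, and acts trivially on $[0,2]$.
\item One component of $\partial F\times\{1\}$ is the framing curve $\ell$, and $V\subset U$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $N\cong D^2\times S^1$ be an invariant tubular neighborhood of $A$, disjoint from the translates of $V$. Two invariant meridian disks $D_+$ and $D_-$ cut $N$ into invariant balls $B_1$ and $B_2$.

Remove from $(S^3,\Theta_{3n})$ a small invariant ball about one vertex. What remains is a ball containing a star with $3n$ legs. The star is invariant under a rotation of order $n$, and its exterior is excellent by Theorem~\ref{thm:Suzuki}. Place such a star $S_i$ equivariantly in each $B_i$. Its endpoints form three free $G$-orbits. After an equivariant isotopy, one orbit lies in $D_+$, one lies in $D_-$, and one lies in $\partial N$; we also arrange that the endpoints of $S_1$ and $S_2$ agree on $D_\pm$. The exterior $X_1$ of $S_1\cup S_2$ in $N$ is obtained by gluing the two star exteriors along two disks with $n$ holes each. All boundary curves of these surfaces are nonseparating in the boundaries of the star exteriors. By Theorem~\ref{thm:Myers}(2), $X_1$ is excellent.

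The endpoints on $\partial N$ project to two points of $\partial\bar N$. By Theorem~\ref{thm:Myers}(1), we can join these points to $\partial\bar V\setminus\bar\ell$ by two disjoint arcs in $Q\setminus\Int(\bar N\cup\bar V)$ whose union has excellent exterior. This exterior has connected boundary of genus $3$, so it is hyperbolic with totally geodesic boundary. Its preimage $X_2\subset Y$ is a connected unbranched cover, and hence is also excellent. The manifolds $X_1$ and $X_2$ meet along a torus with $2n$ holes, whose boundary curves are nonseparating in $\partial X_1$ and in $\partial X_2$. Therefore $W=X_1\cup X_2$ is excellent. Let $U$ be the closure of $Y\setminus W$.

It remains to find the product structure. The quotient $\bar U$ is built as follows. Start with $\bar V$ and two balls about the centers of the stars, each ball meeting $\bar A$ in an unknotted arc. Join each ball to $\bar V$ by a tube, obtaining a solid torus $\bar U_0$. Then attach two $1$-handles, which pass through $\bar D_+$ and $\bar D_-$. Since $\bar\ell$ is a longitude of $\bar V$, we may write
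\[
   \bar U_0=\bar F_0\times[0,2],
   \qquad
   \bar A\cap\bar U_0=\{p_1,p_2\}\times[0,2],
\]
where $\bar F_0$ is an annulus and $\bar\ell$ is a component of $\partial\bar F_0\times\{1\}$. By turning over one of the balls in this identification, we may assume that $\bar A$ crosses $\bar F_0$ with opposite signs at $p_1$ and $p_2$.

Slide the two $1$-handles, keeping their feet away from $\bar A$, until the feet of each handle lie side by side on the component of $\partial\bar F_0\times[0,2]$ not containing $\bar\ell$. The core of each handle, together with a short arc between its feet, forms a loop. Dragging one foot around a point of $\bar A\cap\partial\bar U_0$ changes the linking number of this loop with $\bar A$ by $\pm1$. We may thus assume that both linking numbers are zero. Now
\[
   \bar U=\bar F\times[0,2],
\]
where $\bar F$ is obtained from $\bar F_0$ by attaching two bands and is a sphere with four holes.

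Three boundary curves of $\bar F$, namely $\bar\ell$ and the two loops just considered, have linking number with $\bar A$ divisible by $n$. So does the fourth, because the algebraic intersection of $\bar A$ with $\bar F$ is zero. Hence each boundary curve has $n$ distinct lifts. Capping off the boundary extends the cover $F\to\bar F$ to an $n$-fold cyclic cover of $S^2$ branched at two points. It follows that $F$ is a sphere with $4n$ holes and that $G$ acts as stated.
\end{proof}

\begin{proposition}\label{prop:hyperbolic}
There is a hyperbolic homology sphere $Y^*$ with an orientation-preserving diffeomorphism $\phi^*$ of order $n$ such that $\DS(Y^*)=1$ and $Y^*/\phi^*$ is homology cobordant to $Q$.
\end{proposition}

\begin{proof}
Take $U=F\times[0,2]$ and $W$ from Lemma~\ref{lem:handlebody}. Removing small invariant balls about both vertices of $\Theta_{4n}$ leaves a tangle of $4n$ strands in $S^2\times[0,1]$. Let $E$ be its exterior, with the action of the rotation subgroup of order $n$. The boundary of $E$ consists of two spheres with holes, $F_-$ and $F_+$, and $4n$ annuli. Identify this subgroup with $G$ so that the rotation angles on $F_-$ and $F$ agree. We may then identify $F_-$ with $F$, and the annuli with $\partial F\times[0,1]$, equivariantly.

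Let $U^*$ be the double of $E$ along $F_+$. Its boundary consists of two copies of $F$ joined by $\partial F\times[0,2]$, so it is equivariantly identified with $\partial U$. Set
\[
   Y^*=W\cup U^*.
\]
The actions on the two pieces define an orientation-preserving diffeomorphism $\phi^*$ of order $n$.

\smallskip
\emph{Homology.}
Each strand of the tangle joins the two boundary spheres. By the Mayer--Vietoris sequence, $H_*(E,F_-)=0$. Attach $E\times[0,2]$ to $Y\times[0,1]$ by identifying $F_-\times[0,2]$ with $U\times\{1\}$. The result is a cobordism from $Y$ to $Y^*$ whose homology relative to $Y$ is $H_*(E,F_-)=0$. Thus $Y^*$ is a homology sphere. The quotient $E/G$ is the exterior of a tangle of four strands in $(S^2/G)\times[0,1]$, each again joining the two boundary spheres. The same construction therefore gives a homology cobordism from $Q$ to $Y^*/\phi^*$.

\smallskip
\emph{Hyperbolicity.}
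The manifold $E$ is excellent by Theorem~\ref{thm:Suzuki}(3), and the curves of $\partial F_+$ are nonseparating in $\partial E$. Theorem~\ref{thm:Myers}(2) shows first that $U^*$ is excellent, and then that $W\cup U^*$ is excellent. Hence $Y^*$ is hyperbolic.

\smallskip
\emph{The surgery.}
Push $\ell$ slightly into $W$ to obtain a knot $J^*$, framed by the annulus that it cobounds with $\ell$. Let $W'$ be the result of surgery on $J^*$ in $W$. In $Y$, the framed knot $J^*$ is isotopic to $J$, so
\[
   W'\cup U\cong S^3.
\]
The annulus extends across the surgery solid torus to a disk in $W'$ bounded by $\ell$. A neighborhood of this disk is a $2$-handle $H=D^2\times[0,2]$ attached along $\ell\times[0,2]$. If $\widehat F$ denotes $F$ with the hole $\ell$ filled in, then
\[
   U\cup H=\widehat F\times[0,2].
\]
On the other hand, $U^*\cup H$ is the double, along its upper surface, of
\[
   \widehat E=E\cup\bigl(D^2\times[0,1]\bigr).
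\]
This is the exterior of the tangle with one strand deleted. By Theorem~\ref{thm:Suzuki}(2), there is a diffeomorphism $\widehat F\times[0,1]\to\widehat E$ respecting the lower surface, the upper surface, and the annuli. As no condition is imposed on the upper surface, we may choose it to agree with the given identifications on $\widehat F\times\{0\}$ and $\partial\widehat F\times[0,1]$. Its double is a diffeomorphism
\[
   U\cup H\longrightarrow U^*\cup H
\]
that is the identity on the boundary. Extending by the identity over the rest of $W'$ gives
\[
   W'\cup U^*\cong W'\cup U\cong S^3.
\]
Thus surgery on $J^*\subset Y^*$ gives $S^3$, and $Y^*$ is integral surgery on the dual knot. Since $Y^*$ is hyperbolic, it is not $S^3$, and $\DS(Y^*)=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Proposition~\ref{prop:hyperbolic} to the triple $(Y,\phi,J)$ of Proposition~\ref{prop:gap}. We obtain a hyperbolic homology sphere $Y^*$ with $\DS(Y^*)=1$ and a diffeomorphism $\phi^*$ of order $n$. By Proposition~\ref{prop:quotient} and the homology cobordism invariance of $q_3$,
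\[
   \EDS(Y^*,\phi^*)\geq q_3(Y^*/\phi^*)=q_3(Y/\phi)\geq k.
   \qedhere
\]
\end{proof}

\end{document}
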